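\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[mathscr]{euscript}
\usepackage[a4paper,total={5.5in,8.5in}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\arabic*),leftmargin=*}

\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\FMP}{\mathrm{FMP}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\MC}{\mathrm{MC}}
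\newcommand{\op}{\mathrm{op}}
\newcommand{\rt}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{The range of Koszul duality for operadic moduli problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calaque, Campos and Nuiten classify formal moduli problems over a connective, splendid operad with bounded base by algebras over the dual operad. We replace their three hypotheses by a single condition, which is necessary and sufficient. When it fails, formal moduli problems are not the algebras over any dg-operad. For operads without constants over a field of characteristic zero, the condition is an explicit one on Young diagrams. We also prove a version over the integers and over ring spectra, and exhibit an operad whose tangent complex functor is not monadic.
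\end{abstract}

\tableofcontents

\section{Introduction}

Over a field of characteristic zero, formal moduli problems are classified by dg-Lie algebras. This theorem of Pridham \cite{Pri} and Lurie \cite{DAGX} reflects the Koszul duality between the commutative and Lie operads, and it suggests a general principle. Every augmented operad $\PP$ has an $\infty$-category $\Art_\PP$ of Artin algebras, and hence an $\infty$-category $\FMP_\PP$ of functors from $\Art_\PP$ to spaces that satisfy Schlessinger's conditions. One expects the tangent complex $T$ to induce an equivalence
\begin{equation}\label{eq:expected}
\FMP_\PP\simeq\Alg_{\D(\PP)},
\end{equation}
where $\D(\PP)=(\B\PP)^\vee$ is the linear dual of the bar construction.

Calaque, Campos and Nuiten \cite[Theorem 1.3]{CCN} prove \eqref{eq:expected} for coloured operads augmented over a dg-category $\kk$ in characteristic zero, under three hypotheses. The first two are that $\kk$ and $\PP$ are connective and that $\kk$ is cohomologically bounded. The third is that $\PP$ is \emph{splendid}: the derived composition product $\PP(1)\circ_{\PP^{\geq1}}\PP(1)$ becomes arbitrarily highly connective as the arity grows. Here $\PP^{\geq 1}$ is the part of $\PP$ in positive arities.

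Le Grignou and Roca i Lucio \cite{LGRL} work over a field of any characteristic. They construct a canonical adjunction between the two sides of \eqref{eq:expected}, and show that it is an equivalence precisely when cellular algebras over the dual operad are homotopy complete. They verify this for tempered cooperads, which correspond to splendid operads in characteristic zero.

\subsection*{Statement of results}
We determine the exact range of validity of \eqref{eq:expected}, over an arbitrary base and with constants allowed. Over a field and without constants, the answer is the following dichotomy.

\begin{theorem}\label{thm:young}
Let $\PP$ be a 1-coloured augmented dg-operad over a field $k$ of characteristic zero, with $\PP(0)=0$. For $r\geq1$, call an arity $p$ \emph{$r$-critical} if some $H^i(\B\PP(p))$ contains the irreducible $\Sigma_p$-representation of a partition $\lambda=(\lambda_1\geq\lambda_2\geq\dots)$ such that
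\begin{equation}\label{eq:critical}
\lambda_{r+1}\leq r\qquad\text{and}\qquad \Big(\sum_{j>r}\lambda_j\Big)-r\ \leq\ i\ \leq\ rp.
\end{equation}
\begin{enumerate}
\item If for every $r$ only finitely many arities are $r$-critical, then the tangent complex induces an equivalence $\FMP_\PP\simeq\Alg_{\D(\PP)}$.
\item Otherwise, $\FMP_\PP$ is not equivalent to the $\infty$-category of algebras over any coloured dg-operad in characteristic zero.
\end{enumerate}
\end{theorem}

For connective $\PP$ one has $i\leq0$, and the condition in (1) simplifies: for each $i$, the least number of rows of a Young diagram in $H^i(\B\PP(p))$ must tend to infinity with $p$. By comparison, when $\PP(1)=k$, splendidness asks that $H^i(\B\PP(p))$ vanish for large $p$.

To state the general result, let $\PP$ be a coloured operad augmented over $\kk$. For a $\PP$-algebra $A$, let $C(A)=\kk\circ_\PP A$ be its module of derived indecomposables and put $\D(A)=C(A)^\vee$. We regard $\kk$-modules as trivial $\PP$-algebras. A module is \emph{elementary} if it is a finite sum of shifted free modules $\kk_c[n]$, with $c\in\kk$ and $n\geq0$. Giving $A$ weight $0$ and a module $V$ weight $1$ yields natural decompositions
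\[
C(A\times V)\simeq\bigoplus_{p\geq0}C_p(A;V),\qquad\qquad \D(A\times V)\simeq\prod_{p\geq0}\D_p(A;V).
\]
For the zero algebra, $C_p(0;V)\simeq\big(\B\PP(p)\otimes_{\kk^{\otimes p}}V^{\otimes p}\big)_{h\Sigma_p}$.

\begin{definition}\label{def:moderate}
The operad $\PP$ is \emph{moderate at $A$} if for every elementary $V$, every colour $c$ and every $m\in\mathbb Z$,
\[
H^m\big(\D_p(A;V)(c)\big)=0\qquad\text{for all but finitely many }p.
\]
Equivalently, the map $\bigoplus_p\D_p(A;V)\to\D(A\times V)$ is an equivalence for every elementary $V$. We call $\PP$ \emph{moderate} if it is moderate at every Artin algebra.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\kk$ be any dg-category over a field of characteristic zero and let $\PP$ be any augmented $\kk$-operad. The following are equivalent:
\begin{enumerate}
\item $\PP$ is moderate.
\item The formula $\MC_{\mathfrak g}(A)=\Map_{\D(\PP)}(\D(A),\mathfrak g)$ defines an equivalence
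\[
\MC\colon\Alg_{\D(\PP)}\rt\FMP_\PP,
\]
whose inverse lifts the tangent complex.
\item There is some equivalence of $\infty$-categories $\FMP_\PP\simeq\Alg_\QQ$, for some coloured dg-operad $\QQ$ in characteristic zero.
\item The tangent complex $T\colon\FMP_\PP\to\Mod_{\kk^\op}$ preserves sifted colimits.
\end{enumerate}
If $\PP(0)=0$, these conditions hold if and only if $\PP$ is moderate at the zero algebra.
\end{theorem}

The last assertion is false for operads with constants. In fact, the validity of \eqref{eq:expected} then cannot be read off from $\D(\PP)$ at all (Example \ref{ex:constants}).

\begin{proof}[Proof of Theorem \ref{thm:young} (from Theorem \ref{thm:main})]
The cohomology of $C_p(0;V)$ is a sum of shifted Schur functors $S_\lambda(V)[-i]$, one for each occurrence of $\lambda$ in $H^i(\B\PP(p))$. We use two standard facts \cite{BR}. First,
\[
S_\lambda(V\oplus V')\cong\bigoplus_{\mu\subseteq\lambda}S_\mu(V)\otimes S_{\lambda/\mu}(V').
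\]
Second, if $V$ has dimension $r$ and lies in even (resp.\ odd) degrees, then $S_{\lambda/\mu}(V)\neq0$ exactly when every column (resp.\ row) of $\lambda/\mu$ has at most $r$ boxes. Write $t=\sum_{j>r}\lambda_j$.

Suppose that $H^m(C_p(0;V))\neq0$ for infinitely many $p$, where $V$ is elementary and lies in degrees $[-d,0]$. Take $r\geq\max(1,\dim V,d+|m|)$. For each such $p\geq1$, some pair $(\lambda,i)$ occurs with $S_\lambda(V)$ nonzero in degree $m-i$. Splitting $V$ into its even and odd parts gives $\lambda_{r+1}\leq r$. Splitting off its degree zero part gives $t\leq i-m\leq dp$. Hence $p$ is $r$-critical.

Conversely, suppose that infinitely many $p$ are $r$-critical, and take
\[
V=k^r\oplus k^r[2r]\oplus k^r[1]\oplus k^r[2r+1].
\]
Let $(\lambda,i)$ satisfy \eqref{eq:critical} and let $\mu$ consist of the first $r$ rows of $\lambda$. For all partitions $\kappa\subseteq\mu\subseteq\nu\subseteq\lambda$, the summand
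\[
S_\kappa(k^r)\otimes S_{\mu/\kappa}(k^r[2r])\otimes S_{\nu/\mu}(k^r[1])\otimes S_{\lambda/\nu}(k^r[2r+1])
\]
of $S_\lambda(V)$ is nonzero. It lies in degree $-t-2rs$, where $s=|\mu/\kappa|+|\lambda/\nu|$ takes every value from $0$ to $p$. By \eqref{eq:critical}, some $s$ satisfies $|i-t-2rs|\leq r$. So there is an $m\in[-r,r]$ with $H^m(C_p(0;V))\neq0$ for infinitely many $p$.
\end{proof}

Most of our argument is insensitive to the ground ring. Away from characteristic zero, the dual operad must be replaced by a monad with divided powers, as in \cite{BM,BCN}.

\begin{theorem}\label{thm:anybase}
Let $\kk$ be a category enriched in modules over a commutative ring, or in spectra, and let $\PP$ be an augmented $\kk$-operad. The following are equivalent:
\begin{enumerate}
\item $\PP$ is moderate.
\item The functor $T\colon\FMP_\PP\to\Mod_{\kk^\op}$ is monadic and preserves sifted colimits, and for elementary $V$ its monad $\mathbb T$ is computed by the canonical map
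\[
\bigoplus_{p\geq0}\Big(\big(\B\PP(p)\otimes_{\kk^{\otimes p}}V^{\otimes p}\big)_{h\Sigma_p}\Big)^\vee\xrightarrow{\ \sim\ }\mathbb T(V^\vee).
\]
\end{enumerate}
If $\PP(0)=0$, it suffices to check moderation at the zero algebra. If $\kk$ and $\PP$ are connective and $\kk$ is bounded, then $\PP$ is moderate if and only if $T$ preserves sifted colimits, and this holds whenever $\PP$ is splendid.
\end{theorem}

For an operad that is not moderate, one might still hope to classify formal moduli problems by some other algebraic structure on the tangent complex, for instance one with infinite sums. This is impossible in general.

\begin{theorem}\label{thm:nonmonadic}
Let $k$ be a field of characteristic zero and let $\PP$ be freely generated by one symmetric operation of degree $0$ in each arity $p\geq2$. Then $T\colon\FMP_\PP\to\Mod_k$ is not monadic.
\end{theorem}

Let us compare these results with earlier work. The comparison of a sum over arities with a product is at the heart of both \cite{CCN} and \cite{LGRL}. Over a field and for $\PP(0)=0$, moderation at the zero algebra is the completeness condition of \cite{LGRL}. In that case its sufficiency, and its necessity for the canonical adjunction to be an equivalence, are due to them. We add the treatment of arbitrary bases, including the integers (left open in \cite{LGRL}), the criterion in the presence of constants, the exclusion of all other operads, the explicit form \eqref{eq:critical}, and Theorem \ref{thm:nonmonadic}.

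For commutative rings, classification theorems beyond fields of characteristic zero include those of Hennion \cite{Hen}, Brantner--Mathew \cite{BM} and Brantner--Magidson--Nuiten \cite{BMN}. The last of these uses extensions by coherent modules, whereas we follow \cite{CCN} in using free ones. From \cite{BM} we borrow the idea of combining filtrations with the fact that polynomial functors preserve finite totalizations.

We do not characterize the operads for which $T$ is merely monadic.

\subsection{Outline}
Section \ref{sec:fmps} recalls the definitions. Section \ref{sec:examples} gives examples and uses only the statements of our theorems. In Section \ref{sec:axiomatic} we show that $T$ preserves sifted colimits exactly when Artin algebras satisfy an Eilenberg--Moore formula. This replaces the smooth hypercoverings of \cite{DAGX}. Section \ref{sec:cohomology} relates that formula to moderation and proves Theorems \ref{thm:main} and \ref{thm:anybase}. Section \ref{sec:nonmonadic} proves Theorem \ref{thm:nonmonadic}. Standard facts on filtered algebras are collected in Appendix \ref{sec:toolkit}.

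\subsection{Conventions}
We fix a connective commutative ring spectrum $R$, for example a field, $\mathbb Z$ or the sphere. Then $\kk$ is a small $R$-linear $\infty$-category, not assumed connective. A \emph{$\kk$-operad} $\PP$ is an $R$-linear $\infty$-operad coloured by the objects of $\kk$, with maps $\kk\to\PP\to\kk$ composing to the identity. All constructions are derived, and $\B\PP=\kk\circ_\PP\kk$. When $R$ is a field of characteristic zero, rectification identifies this with the dg setting of \cite{CCN}; see \cite{Hau}.

We write $\kk_c=\kk(c,-)$ and $M^\vee(c)=\mathrm{Hom}_\kk(M,\kk_c)$. Degrees are cohomological, so $H^m=\pi_{-m}$. An object is \emph{$n$-connective} if its cohomology lies in degrees $\leq-n$. A connective $\kk$ is \emph{bounded} if all $\kk(c,d)$ have cohomology in a fixed interval $[-N,0]$. In that case, the dual of an $n$-connective module lies in degrees $\geq n-N$.

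For a simplicial object, $\sk_n$ denotes the colimit over $\Delta^\op_{\leq n}$. Dually, $\Tot_n$ denotes the limit over $\Delta_{\leq n}$. Exact functors preserve both.

\section{Moduli problems and cobar resolutions}\label{sec:fmps}

The following definitions are equivalent to those of \cite[Section 2]{CCN}.

\begin{definition}
A \emph{principal extension} of a $\PP$-algebra $A$ is a pullback $A'=A\times_E0$ along a map $\chi\colon A\to E$, where $E=\kk_c[n]$ and $n\geq1$. The \emph{Artin} algebras are those obtained from $0$ by finitely many principal extensions. A \emph{formal moduli problem} is a functor $F$ from $\Art_\PP$ to spaces that preserves these pullbacks and satisfies $F(0)\simeq*$.
\end{definition}

For any $B$, the algebra $B\times A'$ is a principal extension of $B\times A$. By induction, $\Art_\PP$ is closed under finite products and formal moduli problems preserve them. The $\infty$-category $\FMP_\PP$ is presentable, and its limits and filtered colimits are computed pointwise. It contains the corepresentable functors $\Spf(A)=\Map(A,-)$.

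The \emph{tangent complex} $T(F)$ has as its value at $c$ the spectrum $T_c(F)=(F(\kk_c[n]))_{n\geq0}$. It is a $\kk^\op$-module, with natural equivalences $\Map(V^\vee,T(F))\simeq F(V)$ for elementary $V$ \cite[Lemma 2.15]{CCN}. The direct construction given there is formal and works over any $R$.

Induction on principal extensions shows that $T$ is conservative. It preserves limits and filtered colimits, so it has a left adjoint $\Free$. By adjunction,
\begin{equation}\label{eq:free}
\Free(V^\vee)\simeq\Spf(V),\qquad\qquad T(\Spf A)\simeq\D(A)
\end{equation}
for $V$ elementary and $A$ Artin.

\begin{construction}
A cospan $X\to Z\leftarrow Y$ in an $\infty$-category with finite products has a cosimplicial cobar construction $X\times Z^\bullet\times Y$. Cones over it are the same as cones over the cospan. In particular, a principal extension has a \emph{cobar resolution}
\[
A'\rt A\times E^\bullet,
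\]
with $A\times E^{n}$ in cosimplicial degree $n$. A product-preserving functor on $\Art_\PP$ is a formal moduli problem exactly when it sends all cobar resolutions to limit diagrams. Likewise, the cospan $0\to V[1]\leftarrow0$ gives a resolution $V\to V[1]^\bullet$ of any module $V$.
\end{construction}

\begin{definition}
A functor $G$ defined on $\Art_\PP^\op$ has the \emph{Eilenberg--Moore property} if $|G(A\times E^\bullet)|\to G(A')$ is an equivalence for every principal extension of an Artin algebra.
\end{definition}

If $G$ has this property, then so does $G(-\times B)$ for every Artin algebra $B$.

\begin{lemma}\label{lem:devissage}
Let $\eta$ be a natural transformation between functors with the Eilenberg--Moore property. If $\eta$ is an equivalence on elementary modules, then it is an equivalence.
\end{lemma}
\begin{proof}
We show by induction on $A$ that $\eta$ is an equivalence at $A\times V$ for all elementary $V$. This holds for $A=0$. It passes from $A$ to $A'$ by the resolution $A'\times V\to A\times V\times E^\bullet$.
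\end{proof}

Finally, using separate weights for two modules $U$ and $V$ gives decompositions
\begin{equation}\label{eq:biweight}
C_p(A;U\oplus V)\simeq\bigoplus_{i+j=p}C_{i,j}(A;U,V),\qquad C_j(A\times U;V)\simeq\bigoplus_{i\geq0}C_{i,j}(A;U,V).
\end{equation}
So if $\PP$ is moderate at $A$, it is moderate at $A\times U$ for every elementary $U$.

\section{Examples and applications}\label{sec:examples}

If $\PP$ is free on a symmetric sequence $M$, there is a cofibre sequence of right $\PP$-modules $M\circ\PP\to\PP\to\kk$. Hence $\B\PP\simeq\kk\oplus M[1]$, and there is a natural fibre sequence
\begin{equation}\label{eq:freeoperad}
\D(A)\rt A^\vee\rt(M\circ A)^\vee.
\end{equation}

\subsection{Operads that are not splendid}
Let $k$ be a field of characteristic zero.

\begin{example}
Let $\PP$ be free on one \emph{alternating} operation of degree $0$ in each arity $p\geq2$. Then $H^*(\B\PP(p))$ is the sign representation in degree $-1$, so $\PP$ is not splendid. The corresponding diagram has $p$ rows, so \eqref{eq:expected} holds by Theorem \ref{thm:young}. With \emph{symmetric} generators the diagram has one row, and \eqref{eq:expected} fails.
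\end{example}

\begin{example}
Let $\PP$ be the symmetrization of a connective nonsymmetric operad with $\PP(0)=0$ and $\PP(1)=k$. Each $H^i(\B\PP(p))$ is a free $k[\Sigma_p]$-module, so it contains the trivial representation unless it vanishes. For such operads, \eqref{eq:expected} holds if and only if $\PP$ is splendid.
\end{example}

\begin{example}[Constants]\label{ex:constants}
Let $\PP_0$ be free on a constant $\gamma$. For $p\geq2$, let $\PP_p$ be free on $\gamma$ and a symmetric $p$-ary operation $\nu_p$, all in degree $0$. Let $\PP$ be the colimit of the maps
\[
\PP_p\rt\PP_{p+1},\qquad \gamma\longmapsto\gamma,\qquad\nu_p\longmapsto\nu_{p+1}(\gamma,-,\dots,-).
\]
The class of $\nu_p$ dies in $\B\PP_{p+1}$, which is acyclic in arity $p$. Hence $\B\PP_0\to\B\PP$ is a quasi-isomorphism. Thus $\PP$ is moderate at $0$ and has the same dual as the splendid operad $\PP_0$.

However, $\PP$ is not moderate. Let $A=k$, with $\gamma=1$ and all $\nu_p=0$. This is a square zero extension of $0$, so it is Artin \cite[Example 2.3]{CCN}. For $q\geq2$, define a $\PP$-algebra structure on $k^3$ by $\gamma=(1,0,0)$ and
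\[
\nu_p\big((a_1,v_1,z_1),\dots,(a_p,v_p,z_p)\big)=\Big(0,\ 0,\sum_{\substack{I\subseteq\{1,\dots,p\}\\|I|=q}}\ \prod_{i\in I}v_i\prod_{i\notin I}a_i\Big).
\]
This is a square zero extension of $A\times k$ by the trivial module $k$. It is graded if $a,v,z$ have weights $0,1,q$, so its class lies in $H^1(\D_q(A;k))$. It does not split, since $\nu_q(y,\dots,y)\neq0$ for every lift $y$ of $(0,1)$. Hence $H^1(\D_q(A;k))\neq0$ for all $q\geq2$, and \eqref{eq:expected} fails for $\PP$.
\end{example}

\subsection{Changing the base}

\begin{example}
Let $\kk=S$ be a commutative dg-algebra over $\mathbb Q$, with no restriction on degrees, and let $\PP=S\otimes\mathsf{Com}$. For an elementary module $V=S\otimes V_0$, we have
\[
\D_p(0;V)\simeq S\otimes\mathsf{Lie}_p(V_0^\vee[-1])[1],
\]
where $\mathsf{Lie}_p$ is the weight $p$ part of the free Lie algebra. The second factor lies in degrees $\geq p-1$, and it is nonzero in degree $p-1$ when $V_0=\mathbb Q^2$. So the Lurie--Pridham equivalence holds over $S$ if and only if $H^i(S)=0$ for $i\ll0$.
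\end{example}

\begin{example}
Let $\kk=S$ be a commutative ring spectrum with $\pi_iS=0$ for $i\gg0$, such as an ordinary commutative ring. Let $\PP$ be the $S$-linear nonunital $\mathbb E_\infty$-operad. Over the sphere, the bar construction in arity $p$ is a wedge of $(p-1)$-spheres, namely a suspended partition complex (see \cite{BM}). So $\D_p(0;V)$ is the spectrum of maps from a $(p-1)$-connective spectrum to $S$, and $\PP$ is moderate. Theorem \ref{thm:anybase} therefore applies with no Noetherian or coherence hypothesis on $S$. Over a field, it gives the spectral partition Lie algebras of \cite{BM}.
\end{example}

In positive characteristic and without connectivity, preservation of sifted colimits does not imply moderation. So the formula for the monad cannot be omitted from Theorem \ref{thm:anybase}(2).

\begin{example}
Let $\kk=k=\overline{\mathbb F}_2$. For $j\geq1$, let $G_j=(\mathbb Z/2)^j\subseteq\Sigma_{2^j}$ act regularly, with generators $g_1,\dots,g_j$. Following the theory of rank varieties \cite{Car}, put
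\[
N_j=k[G_j]/(u),\qquad\qquad u=\textstyle\sum_i\alpha_i(g_i-1),
\]
where the $\alpha_i\in k$ are linearly independent over $\mathbb F_2$. For each subgroup $H$ of index two, $k[G_j]\cong k[H]\otimes k[u]/(u^2)$. Hence $N_j$ is free over every proper subgroup, but not over $G_j$.

Let $\PP$ be free on the modules $\mathrm{Ind}_{G_j}^{\Sigma_{2^j}}N_j^\vee[-4^j]$. By \eqref{eq:freeoperad}, for Artin $A$ we have
\[
\D(A)\simeq\fib\Big(A^\vee\to\prod_jF_j(A^\vee)\Big),\qquad F_j(W)=\big(N_j\otimes W^{\otimes2^j}\big)^{hG_j}[4^j].
\]
A finite-dimensional non-free module over a $2$-group has cohomology in every degree $\geq0$. So $H^0(F_j(k))\neq0$ for all $j$, and $\PP$ is not moderate.

Nevertheless, $T$ preserves sifted colimits. By Theorem \ref{thm:axiomatic}, it suffices to show that $\prod_jF_j$ preserves the realization of the $1$-skeletal object $W_\bullet=(A\times E^\bullet)^\vee$. The sum $\bigoplus_jF_j$ does, because $W_\bullet^{\otimes2^j}$ is $2^j$-skeletal. It remains to see that $\prod_jF_j/\bigoplus_jF_j$ is exact on perfect complexes.

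For perfect $W$, the connectivity of $(N_j\otimes W^{\otimes2^j})_{hG_j}[4^j]$ tends to infinity. We may therefore replace fixed points by Tate constructions in this quotient. These are exact in $W$, by the argument of \cite[Proposition III.1.1]{NS}. Indeed, a cofibre sequence $W'\to W\to W''$ gives a finite filtration of $W^{\otimes2^j}$ with outer layers $W'^{\otimes2^j}$ and $W''^{\otimes2^j}$. The other layers are sums of modules induced from proper subgroups. After tensoring with $N_j$ they become free, so their Tate constructions vanish.
\end{example}

\section{From FMPs to algebras}\label{sec:axiomatic}

\subsection{An axiomatic criterion}

\begin{theorem}\label{thm:axiomatic}
The functor $T\colon\FMP_\PP\to\Mod_{\kk^\op}$ preserves sifted colimits if and only if $\D\colon\Art_\PP^\op\to\Mod_{\kk^\op}$ has the Eilenberg--Moore property. In this case $T$ is monadic.
\end{theorem}
\begin{proof}
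In $\FMP_\PP$ we have $\Spf(A')\simeq|\Spf(A\times E^\bullet)|$. By \eqref{eq:free}, the condition is therefore necessary.

For the converse, let $\mathscr X$ be the $\infty$-category of functors from $\Art_\PP$ to spaces that preserve finite products. We recall the following from \cite[Section 5.5.8]{HTT}: $\mathscr X$ is presentable, its sifted colimits are computed pointwise, it is freely generated under sifted colimits by the $\Spf(A)$, and $\Spf(A)\sqcup\Spf(B)\simeq\Spf(A\times B)$. The formal moduli problems are the objects of $\mathscr X$ that are local for the maps
\[
s_\chi\colon|\Spf(A\times E^\bullet)|\rt\Spf(A'),
\]
where the realization is now taken in $\mathscr X$. Let $\ell\colon\mathscr X\to\FMP_\PP$ be the localization.

Fix a colour $c$. For $F\in\mathscr X$, the pointed spaces $F(\kk_c[n])$ form a prespectrum. Let
\begin{equation}\label{eq:tau}
\tau(F)=\colim_n\Sigma^{-n}\Sigma^\infty F(\kk_c[n])
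\end{equation}
be the associated spectrum. The functor $\tau$ preserves sifted colimits and agrees with $T_c$ on formal moduli problems. By hypothesis, it inverts every $s_\chi$.

Let $\mathscr W$ be the class of maps $s$ in $\mathscr X$ such that $\tau(s\sqcup\mathrm{id}_F)$ is an equivalence for all $F\in\mathscr X$. This class contains the equivalences, satisfies two-out-of-three and is closed under sifted colimits of arrows. It is closed under finite coproducts, since $s\sqcup s'=(s\sqcup\mathrm{id})\circ(\mathrm{id}\sqcup s')$. It is thus closed under all small colimits of arrows, and hence under cobase change. In other words, $\mathscr W$ is strongly saturated.

Each $s_\chi$ lies in $\mathscr W$. Indeed, $F\mapsto\tau(s_\chi\sqcup\mathrm{id}_F)$ preserves sifted colimits, so we may take $F=\Spf(B)$. Then $s_\chi\sqcup\mathrm{id}_F$ is the map $s_{\chi'}$ associated to $\chi'\colon B\times A\to A\to E$.

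By \cite[Proposition 5.5.4.15]{HTT}, $\mathscr W$ contains every unit map $F\to\ell F$. Hence $\tau\simeq T_c\circ\ell$. A sifted colimit in $\FMP_\PP$ is obtained by applying $\ell$ to the colimit in $\mathscr X$, so $T_c$ preserves it. Since $T$ is a conservative right adjoint, it is then monadic \cite[Theorem 4.7.3.5]{HA}.
\end{proof}

\begin{remark}
Nothing specific to operads was used. The same criterion for preservation of sifted colimits holds in every deformation context in the sense of \cite{DAGX}.
\end{remark}

\subsection{Comparison with dg-operads}
In this subsection, $R$ is a field of characteristic zero. For every $\PP$, the dual of the bar construction lifts $\D$ to a functor $\Alg_\PP^\op\to\Alg_{\D(\PP)}$ \cite[Section 4.1]{CCN}.

\begin{proposition}\label{prop:identify}
Suppose that $\D$ has the Eilenberg--Moore property and that $\PP$ is moderate at $0$. Then $\MC\colon\Alg_{\D(\PP)}\to\FMP_\PP$ is an equivalence, whose inverse lifts $T$.
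\end{proposition}
\begin{proof}
Let $V$ be elementary. The algebra $\D(V)$ is the dual of the cofree coalgebra $\B\PP\circ V$, and the dual of the counit induces a map $\D(\PP)\circ V^\vee\to\D(V)$. Since $V$ is finite free and invariants agree with coinvariants, this identifies the summand of arity $p$ with $\D_p(0;V)$. By moderation at $0$, the algebra $\D(V)$ is therefore free on $V^\vee$. In particular, $\D(0)$ is initial.

Sifted colimits of algebras are computed on underlying modules, so $\D$ also has the Eilenberg--Moore property as a functor to $\Alg_{\D(\PP)}$. The map $\D(A)\sqcup\D(B)\to\D(A\times B)$ is an equivalence when $A$ and $B$ are elementary. Applying Lemma \ref{lem:devissage} in each variable in turn, it is an equivalence for all Artin $A$ and $B$.

It follows that each $\MC_{\mathfrak g}$ preserves finite products and sends cobar resolutions to limits. So it is a formal moduli problem, and $\MC$ has a left adjoint $\Phi$ with $\Phi(\Spf A)=\D(A)$. The natural equivalence $\MC_{\mathfrak g}(V)\simeq\Map(V^\vee,\mathfrak g)$ gives $T_c(\MC_{\mathfrak g})\simeq\mathfrak g(c)$. Hence $\MC$ is conservative, and it preserves sifted colimits by Theorem \ref{thm:axiomatic}.

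The unit $\Spf(A)\to\MC_{\D(A)}$, evaluated at $V$, is the equivalence
\[
\Map_\PP(A,V)\simeq\Map_\kk(C(A),V)\simeq\Map_{\kk^\op}(V^\vee,\D(A)).
\]
Since $T$ is conservative, the unit is an equivalence at every $\Spf(A)$. These objects generate $\FMP_\PP$ under sifted colimits, so $\Phi$ is fully faithful. As its right adjoint is conservative, $\Phi$ is an equivalence. Finally, $T\ell$ and the module underlying $\Phi\ell$ agree, as both extend $\D$ to $\mathscr X$ and preserve sifted colimits.
\end{proof}

For the converse we use that loop objects are abelian in characteristic zero. Gaitsgory and Rozenblyum \cite{GR} exploit this fact for Lie algebras.

\begin{proposition}\label{prop:loops}
Let $\QQ$ be a coloured dg-operad over a field $k$ of characteristic zero, not necessarily augmented. If a functor $G$ from $\Alg_\QQ$ to spectra preserves finite limits and filtered colimits, then it preserves sifted colimits.
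\end{proposition}
\begin{proof}
Let $I=\QQ(0)$ be the initial algebra. A $\QQ(1)$-module $M$ determines a split square zero extension $I\ltimes M$. Put
\[
G'(M)=\fib\big(G(I\ltimes M)\to G(I)\big).
\]
The functor $G'$ preserves finite limits and filtered colimits. Its source and target are stable, so it preserves all colimits.

The commutative dg-algebra $k[\epsilon]$, with $\epsilon$ of degree $1$, is the homotopy pullback $k\times_{k\times k}k$. Hence $X\otimes k[\epsilon]\simeq X\times_{X\times X}X$, naturally in the $\QQ$-algebra $X$. The base change of $X\otimes k[\epsilon]\to X$ along $I\to X$ is $I\ltimes X[-1]$. Therefore
\[
G'(X[-1])\simeq\fib\big(G(X)\times_{G(X)\times G(X)}G(X)\to G(X)\big)\simeq G(X)[-1].
\]
So $G$ is the composite of $G'$ with the forgetful functor to $\QQ(1)$-modules. Both preserve sifted colimits.
\end{proof}

\section{Cohomology of Artin algebras}\label{sec:cohomology}

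We return to a general $R$ and use the notation of Appendix \ref{sec:toolkit}.

\subsection{Homogeneous pieces}

\begin{lemma}\label{lem:homogeneous}
Let $A$ be a $\PP$-algebra and $V$ a module.
\begin{enumerate}
\item The map $\sk_n\D_p(A;V[1]^\bullet)\to\D_p(A;V)$ is an equivalence for $n\geq p$. In particular, $|\D_p(A;V[1]^\bullet)|\simeq\D_p(A;V)$.
\item If $R$ is a field of characteristic zero, this map is null for $n<p$.
\item If $\kk$, $\PP$, $A$ and $V$ are connective, then $C_p(A;V[1])$ is $p$-connective.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:bar}, $C_p(A;V)$ is the realization of a simplicial object whose term in degree $s$ is
\[
\bigoplus_{j\geq0}\Big(\PP^{\circ s}(j+p)\otimes_{\kk^{\otimes(j+p)}}\big(A^{\otimes j}\otimes V^{\otimes p}\big)\Big)_{h(\Sigma_j\times\Sigma_p)}.
\]
This proves (3). Call a functor \emph{diagonal} if it has the form $V\mapsto G(V,\dots,V)$, with $G$ exact in each of $p$ variables. The formula also shows that $C_p(A;-)$ lies in the class $\mathscr H$ generated under colimits by diagonal functors. By duality, it suffices to show for $F\in\mathscr H$ that
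\[
\theta_n\colon F(V)\rt\Tot_nF(V[1]^\bullet)
\]
is an equivalence for $n\geq p$, and is null for $n<p$ in characteristic zero.

Suppose first that $F$ is diagonal, and put $Y=F(V[1])$. The cosimplicial module $V[1]^\bullet$ is the pointed cotensor of $V[1]$ with the simplicial circle $S^1=\Delta^1/\partial\Delta^1$. So $F(V[1]^\bullet)$ is the cotensor of $Y$ with $K=(S^1)^{\wedge p}$, and $\theta_n$ is restriction to the $n$-skeleton of $K$. As $K$ is a $p$-dimensional model of the $p$-sphere, $\theta_n$ is an equivalence for $n\geq p$ and null for $n<p$. Since $\Tot_n$ commutes with colimits, (1) follows.

For (2), we use cross effects as in \cite{Goo}. Let $\mathrm{cr}F(V_1,\dots,V_p)$ be the total fibre of the cube of projections between the $F(\bigoplus_{i\in I}V_i)$, for $I\subseteq\{1,\dots,p\}$. It is a natural summand of $F(V_1\oplus\dots\oplus V_p)$, and it commutes with colimits in $F$. The diagonal and sum maps give
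\[
F(V)\rt\mathrm{cr}F(V,\dots,V)\rt F(V).
\]
For diagonal $F$ we have $\mathrm{cr}F\simeq\bigoplus_{\sigma\in\Sigma_p}G(V_{\sigma(1)},\dots,V_{\sigma(p)})$, and the composite is multiplication by $p!$. So for every $F\in\mathscr H$, the functor $\mathrm{cr}F$ is exact in each variable and the composite is an equivalence. Thus $F$ is a retract of a diagonal functor, which proves (2).
\end{proof}

\subsection{The Eilenberg--Moore formula}

\begin{proposition}\label{prop:EM}
If $\PP$ is moderate, then $\D$ has the Eilenberg--Moore property.
\end{proposition}

The proof uses a homotopy-invariant variant of the polynomial subalgebras of \cite[Section 5.1]{CCN}. For an algebra $B$ with a decreasing filtration $F^\bullet B$, consider
\begin{equation}\label{eq:poly}
\D^{\mathrm{poly}}(B)=\colim_q\big(F^0C(B)/F^qC(B)\big)^\vee\rt\D(F^0B).
\end{equation}
Call $B$ \emph{convergent} if, for every $m$ and $c$, the group $H^m\big((F^qC(B))^\vee(c)\big)$ vanishes for $q\gg0$. The cofibre of \eqref{eq:poly} is $\colim_q(F^qC(B))^\vee$, so \eqref{eq:poly} is an equivalence when $B$ is convergent.

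Fix a principal extension $A'=A\times_E0$ along $\chi$ and put $V=E[-1]$. Let $\widetilde A'$ be the fibre of the map of filtered algebras
\begin{equation}\label{eq:filteredchi}
A\langle0\rangle\xrightarrow{\ \chi\ }E\langle0\rangle\xrightarrow{\ \iota\ }E\langle1\rangle.
\end{equation}
Thus $F^0\widetilde A'=A'$, $F^1\widetilde A'=V$ and $F^2\widetilde A'=0$.

\begin{lemma}\label{lem:convergent}
If $\PP$ is moderate at $A'$, then $\widetilde A'$ is convergent.
\end{lemma}
\begin{proof}
The filtration on $C(\widetilde A')$ need not be complete, so we cannot argue on its associated graded. Instead we introduce a second, increasing filtration.

Work with modules carrying both an increasing and a decreasing filtration. Let $U$ be the cofibre of $E\{1\}\to E\{0\}$, and let $B$ be the fibre of
\[
A\xrightarrow{\ \chi\ }E\rt U\oplus E\langle1\rangle,
\]
where both components of the second map are the canonical ones. The colimit of $U$ along the increasing filtration is zero. Hence the colimit of $B$ is $\widetilde A'$.

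Now take the associated graded for the increasing filtration. We have $\gr U\simeq E\oplus E[1](1)$, so $\gr B$ is the fibre of
\[
A\xrightarrow{\ \chi\ }E\xrightarrow{\ (\mathrm{id},\,0,\,\iota)\ }E\oplus E[1](1)\oplus E\langle1\rangle.
\]
A shearing automorphism of the last module turns $(\mathrm{id},0,\iota)$ into $(\mathrm{id},0,0)$. Therefore
\[
\gr B\simeq A'\times E(1)\times V\langle1\rangle.
\]
It follows that $F^qC(\widetilde A')$ has an exhaustive increasing filtration whose $j$-th graded piece is $\bigoplus_{p\geq q}C_{j,p}(A';E,V)$.

By \eqref{eq:biweight}, each $C_{j,p}(A';E,V)$ is a summand of $C_{j+p}(A';E\oplus V)$. Given $m$ and $c$, choose $q_0$ such that $H^m(\D_n(A';E\oplus V)(c))=0$ for all $n\geq q_0$. For $q\geq q_0$, the dual of every graded piece has vanishing $H^m$ at $c$. We conclude by Lemma \ref{lem:vanishing}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EM}]
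The cobar construction of \eqref{eq:filteredchi} is a coaugmented cosimplicial filtered algebra
\[
\widetilde A'\rt\widetilde A^\bullet=A\langle0\rangle\times E\langle1\rangle^\bullet.
\]
Applying $F^0$ recovers the cobar resolution of $A'$.

On associated gradeds, \eqref{eq:filteredchi} is adjoint to a map $C(A)(0)\to E(1)$, which is null for weight reasons. The associated graded of the above diagram is therefore the product of $A(0)$ with $V(1)\to V[1](1)^\bullet$. So $\gr^pC$ sends the diagram to $C_p(A;V)\to C_p(A;V[1]^\bullet)$. By Lemma \ref{lem:homogeneous}(1), the dual of this is a colimit diagram. By induction on $q$, the same holds for the dual of $F^0C/F^qC$. Taking the colimit over $q$ gives
\[
|\D^{\mathrm{poly}}(\widetilde A^\bullet)|\simeq\D^{\mathrm{poly}}(\widetilde A').
\]
It remains to see that all these filtered algebras are convergent. For $\widetilde A'$ this is Lemma \ref{lem:convergent}. Each $\widetilde A^n$ comes from a graded algebra, so $F^qC(\widetilde A^n)\simeq\bigoplus_{p\geq q}C_p(A;E^n)$. It is convergent because $\PP$ is moderate at $A$.
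\end{proof}

\subsection{Checking moderation}

\begin{proposition}\label{prop:noconstants}
If $\PP(0)=0$ and $\PP$ is moderate at $0$, then $\PP$ is moderate.
\end{proposition}
\begin{proof}
We claim that for every $w\geq0$, every Artin algebra $A$ is the colimit of an increasingly filtered algebra $\widetilde A$ with two properties: $G_i\widetilde A=0$ for $i<w$, and $\gr\widetilde A$ is a trivial algebra whose underlying ungraded module is elementary.

This is clear for $A=0$. Given a principal extension $A'=A\times_E0$, choose such an $\widetilde A$ for $w+1$. Since $\PP(0)=0$, formula \eqref{eq:bar} shows that $G_iC(\widetilde A)=0$ for $i\leq w$. The map $\chi$ is adjoint to a map $C(\widetilde A)\to E\{0\}$. This lifts to $E\{w\}$, because its source is left Kan extended from the indices $i\geq w$, where $E\{w\}\to E\{0\}$ is an equivalence.

Let $\widetilde A'$ be the fibre of the resulting map $\widetilde A\to E\{w\}$. It has colimit $A'$ and vanishes in indices below $w$. The map $C(\gr\widetilde A)\to E(w)$ is null for weight reasons, so $\gr\widetilde A'\simeq\gr\widetilde A\times E[-1](w)$. This proves the claim.

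Let $U$ be the elementary module underlying $\gr\widetilde A$. Then $C_p(A;V)$ has an exhaustive increasing filtration whose graded pieces are summands of $C_p(U;V)$. By \eqref{eq:biweight}, $\PP$ is moderate at $U$. By Lemma \ref{lem:vanishing}, it is moderate at $A$.
\end{proof}

The next proof adapts the treatment of nullary operations in \cite[Section 5.3]{CCN}.

\begin{proposition}\label{prop:splendid}
Suppose that $\kk$ and $\PP$ are connective and that $\kk$ is bounded. If $\PP$ is splendid, then it is moderate.
\end{proposition}
\begin{proof}
Let $A$ be Artin and $V$ elementary; both are connective. The functor $G_0$ on increasingly filtered modules is symmetric monoidal. Its right adjoint $\rho$, which extends by zero, therefore preserves algebras. The filtered algebra
\[
\widetilde A=A\{0\}\times_{\rho(A)}\rho(\PP(0))
\]
has $G_0\widetilde A=\PP(0)$ and $G_i\widetilde A=A$ for $i\geq1$.

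Consider the bigraded algebra $B=\gr\widetilde A\times V$, with $\PP(0)$, $A/\PP(0)$ and $V$ in weights $(0,0)$, $(1,0)$ and $(0,1)$. Then $C_p(A;V)$ has an exhaustive increasing filtration whose $j$-th graded piece is the weight $(j,p)$ part of $C(B)$.

Let $I$ be the fibre of the projection $B\to\PP(0)$, taken in $\PP^{\geq1}$-algebras. Since $\PP\simeq\PP(0)\oplus\PP^{\geq1}$ as a right $\PP^{\geq1}$-module, we have $B\simeq\PP\circ_{\PP^{\geq1}}I$. Hence $C(B)\simeq\kk\circ_{\PP^{\geq1}}I$. As $I$ is concentrated in total weight one, it is the restriction of a connective $\PP(1)$-module. Writing $M=\PP(1)\circ_{\PP^{\geq1}}\PP(1)$, the part of $C(B)$ of total weight $q$ is thus
\[
\kk\otimes_{\PP(1)}\big(M(q)\otimes_{\PP(1)^{\otimes q}}I^{\otimes q}\big)_{h\Sigma_q}.
\]
This is at least as connective as $M(q)$. By splendidness, the connectivity of $C_p(A;V)$ tends to infinity with $p$. Since $\kk$ is bounded, $\PP$ is moderate at $A$.
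\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:anybase}}

\begin{proposition}\label{prop:necessary}
Suppose that $T$ preserves sifted colimits. Then $\PP$ is moderate in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\PP$ is moderate at $0$.
\item $R$ is a field of characteristic zero.
\item $\kk$ and $\PP$ are connective and $\kk$ is bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an elementary module $V$.

(a) By Theorem \ref{thm:axiomatic}, the functor $\D(-\times V)$ has the Eilenberg--Moore property. So do its retracts $\D_p(-;V)$ and their sum. The map $\bigoplus_p\D_p(-;V)\to\D(-\times V)$ is an equivalence on elementary modules by \eqref{eq:biweight}. By Lemma \ref{lem:devissage}, it is an equivalence.

For the other two cases, let $A$ be Artin. Formal moduli problems send $A\times V\to A\times V[1]^\bullet$ to a limit diagram, so $\Spf$ sends it to a colimit diagram. Applying $T$, and using that $\sk_n$ commutes with products, we obtain
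\begin{equation}\label{eq:uniform}
\colim_n\prod_p\sk_n\D_p(A;V[1]^\bullet)\simeq|\D(A\times V[1]^\bullet)|\xrightarrow{\ \sim\ }\prod_p\D_p(A;V).
\end{equation}

(b) By \eqref{eq:uniform}, each element of $\prod_pH^m(\D_p(A;V)(c))$ comes from some finite stage $n$. By Lemma \ref{lem:homogeneous}(2), its components vanish for $p>n$. So only finitely many factors are nonzero.

(c) By Lemma \ref{lem:homogeneous}(3), each term of $\D_p(A;V[1]^\bullet)$ lies in degrees $\geq p-N$. Hence $\D(A\times V[1]^\bullet)\simeq\bigoplus_p\D_p(A;V[1]^\bullet)$. By Lemma \ref{lem:homogeneous}(1), the source of \eqref{eq:uniform} is then $\bigoplus_p\D_p(A;V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anybase}]
By \eqref{eq:free}, we have $\mathbb T(V^\vee)\simeq\prod_p\D_p(0;V)$. The formula in (2) thus says that $\PP$ is moderate at $0$. Now (1) implies (2) by Proposition \ref{prop:EM} and Theorem \ref{thm:axiomatic}, and (2) implies (1) by Proposition \ref{prop:necessary}(a). The remaining assertions follow from Propositions \ref{prop:noconstants}, \ref{prop:necessary}(c) and \ref{prop:splendid}.
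\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:EM} and \ref{prop:identify} show that (1) implies (2), and (2) clearly implies (3). Each $T_c$ preserves limits and filtered colimits, so (3) implies (4) by Proposition \ref{prop:loops}. Proposition \ref{prop:necessary}(b) shows that (4) implies (1). The last assertion is Proposition \ref{prop:noconstants}.
\end{proof}

\begin{remark}[Change of operads]
Let $f\colon\PP\to\QQ$ be a map of moderate operads in characteristic zero. The natural map $\D(f)_!\D(A)\to\D(f^*A)$ is an equivalence when $A=V$ is elementary, since both sides are then free on $V^\vee$. By Lemma \ref{lem:devissage}, it is an equivalence for every Artin $\QQ$-algebra. So, as in \cite[Section 6]{CCN}, the equivalences $\MC$ identify restriction of algebras along $\D(f)$ with restriction of moduli problems along $f^*\colon\Art_\QQ\to\Art_\PP$.
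\end{remark}

\section{Failure of monadicity}\label{sec:nonmonadic}

Let $k$ be a field of characteristic zero and let $\PP$ be free on symmetric operations $\mu_p$ of degree $0$, for $p\geq2$. By \eqref{eq:freeoperad}, every Artin algebra $A$ has a natural fibre sequence
\begin{equation}\label{eq:symfibre}
\D(A)\rt A^\vee\rt\prod_{p\geq2}\Sym^p(A^\vee).
\end{equation}
We first extend these maps to all formal moduli problems.

\begin{construction}
The functor $A\mapsto A^\vee$ sends $0$ to $0$ and principal extensions to pushouts. So it extends to a colimit-preserving functor $L\colon\FMP_\PP\to\Mod_k$. In the notation of the proof of Theorem \ref{thm:axiomatic}, the functors $\tau$, $L\ell$ and $\Sym^p L\ell$ on $\mathscr X$ all preserve sifted colimits. By the universal property of $\mathscr X$, the $p$-th component of \eqref{eq:symfibre} extends to $\mathscr X$, together with its nullhomotopy. Restricting to $\FMP_\PP$, where $\tau=T$, gives natural maps of spectra
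\[
T\rt\Phi_p\rt L,\qquad\qquad\text{where}\quad\Phi_p=\fib\big(L\to\Sym^pL\big).
\]
\end{construction}

The next lemma is a linear form of the cup-length bound for Lusternik--Schnirelmann category.

\begin{lemma}\label{lem:cuplength}
Let $W_\bullet$ be a simplicial object of $\Mod_k$ and let $f\colon|W_\bullet|\to k$ be a map whose restriction to $W_0$ is null. Then the induced map $\sk_r\Sym^p(W_\bullet)\to\Sym^p(k)=k$ is null for $r<p$.
\end{lemma}
\begin{proof}
View $f$ as a map to the constant simplicial object $k$. Its composite with $k\to\mathrm{cosk}_0(k)$ is adjoint to $W_0\to k$, hence null. So $f$ factors through the fibre $K_\bullet$ of $k\to\mathrm{cosk}_0(k)$. We have $K_n\simeq k^n[-1]$, so $\Sym^p(K_n)\simeq\Lambda^p(k^n)[-p]$ vanishes for $n<p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonmonadic}]
Let $A$ be the Artin algebra with basis $a,b$ in degree $0$ whose only nonzero operation on basis elements is $\mu_2(a,a)=b$. Let $\alpha,\beta$ be the dual basis and put $X=\Spf(A)$. By \eqref{eq:symfibre}, the power series $\sum_{p\geq3}\beta^p$ determines a class $g\in H^1(TX)$.

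Suppose that $T$ is monadic. Then $X$ is the realization of its bar resolution $X_\bullet=(\Free\circ\,T)^{\bullet+1}X$. Putting $W_\bullet=L(X_\bullet)$, we get $|W_\bullet|\simeq A^\vee$. Let $f\colon A^\vee\to k$ be evaluation at $b$.

We claim that $f$ is null on $W_0$. The complex $TX$ lies in degrees $\geq0$, so it is a filtered colimit of complexes $V^\vee$ with $V$ elementary. By \eqref{eq:free}, $X_0$ is then a filtered colimit of the $\Spf(V)$, and $W_0$ is the colimit of the $V^\vee$. Each composite $\Spf(V)\to X_0\to X$ comes from a map of algebras $A\to V$. As $V$ is trivial, this map kills $b=\mu_2(a,a)$ in cohomology. Hence $W_0\to k$ vanishes on cohomology, and so it is null.

The map $TX_0\to TX$ has a section, so $g$ lifts to a class $\tilde g\in H^1(TX_0)$. Since $H^1(|W_\bullet|)=0$, the image of $\tilde g$ in $H^1(\sk_rW_\bullet)$ vanishes for some $r$. Fix $p>\max(r,2)$ and consider the diagram with exact rows
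\[
\begin{array}{ccccc}
H^0\big(\sk_r\Sym^p(W_\bullet)\big)&\rt&H^1\big(\sk_r\Phi_p(X_\bullet)\big)&\rt&H^1(\sk_rW_\bullet)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\Sym^p(A^\vee)&\xrightarrow{\ \partial\ }&H^1(\Phi_pX)&\rt&0.
\end{array}
\]
The image of $\tilde g$ in the top middle group lifts to a class $z$ in the top left group. Its image in $H^1(\Phi_pX)$ is that of $g$, namely $\partial(\beta^p)$. The map $\partial$ is injective, because $\mu_p$ vanishes on $A$. So $z$ maps to $\beta^p\in\Sym^p(A^\vee)$. But $\Sym^p(f)(\beta^p)=1$, which contradicts Lemma \ref{lem:cuplength}.
\end{proof}

\appendix
\section{Filtered toolkit}\label{sec:toolkit}

Let $\mathscr V$ be a stable, presentably symmetric monoidal $R$-linear $\infty$-category. Then $\PP$-algebras in $\mathscr V$ are monadic over $\kk$-modules in $\mathscr V$, with monad
\[
\PP\circ V=\bigoplus_{p\geq0}\big(\PP(p)\otimes_{\kk^{\otimes p}}V^{\otimes p}\big)_{h\Sigma_p}.
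\]
Their limits and sifted colimits are computed on underlying modules; see \cite{Hau}. The trivial algebra functor has a left adjoint
\begin{equation}\label{eq:bar}
C(A)=\kk\circ_\PP A=\big|\PP^{\circ\bullet}\circ A\big|.
\end{equation}
An $R$-linear symmetric monoidal left adjoint $\mathscr V\to\mathscr V'$ induces a functor on algebras. This functor commutes with underlying modules, trivial algebras, finite limits and $C$.

We use the following three choices of $\mathscr V$, and combinations of them. All are indexed by $\mathbb N$ and carry the Day convolution product.
\begin{enumerate}
\item Graded modules. We write $X(w)$ for $X$ placed in weight $w$.
\item Decreasing filtrations $\dots\to F^1\to F^0$. We write $X\langle w\rangle$ for the object with $F^i=X$ for $i\leq w$ and $F^i=0$ otherwise. There is a canonical map $\iota\colon X\langle0\rangle\to X\langle1\rangle$.
\item Increasing filtrations $G_0\to G_1\to\dots$. We write $X\{w\}$ for the object with $G_i=X$ for $i\geq w$ and $G_i=0$ otherwise. There are canonical maps $X\{w\}\to X\{0\}$.
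\end{enumerate}
An index that is not displayed is understood to be $0$.

The following functors are symmetric monoidal left adjoints (see \cite[Section 3]{Rot}): placing a module in index $0$, summing over the weights, taking $F^0$ or $\colim_iG_i$, and taking associated gradeds. So are the functors sending a graded module $(X_w)$ to $\bigoplus_wX_w\langle w\rangle$ or to $\bigoplus_wX_w\{w\}$. All of them therefore commute with $C$ and with fibres of maps to trivial algebras.

\begin{lemma}\label{lem:vanishing}
Let $M=\colim_{j\geq0}G_jM$ be an increasingly filtered $\kk$-module, and fix $m$ and $c$. If $H^m\big((\gr_jM)^\vee(c)\big)=0$ for all $j$, then $H^m(M^\vee(c))=0$.
\end{lemma}
\begin{proof}
Put $Y_j=(G_jM)^\vee(c)$ and $Y_{-1}=0$. The fibre of $Y_j\to Y_{j-1}$ is $(\gr_jM)^\vee(c)$. Hence $H^m(Y_j)=0$ for all $j$, and the maps $H^{m-1}(Y_j)\to H^{m-1}(Y_{j-1})$ are surjective. The Milnor sequence gives $H^m(\lim_jY_j)=0$.
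\end{proof}

\end{document}
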